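\documentclass[10pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{qst}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\def\qed{\hfill $\Box$ \bigskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On cotype 2 and the failure of entropy duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf 1. Introduction.}
For subsets $K$ and $L$ of a vector space, let $N(K,L)$ be the least number of
translates of $L$ whose union contains $K$. Let $X$ be a real normed space with
unit ball $B$. The polar of a set $T\subset X$ is
$T^\circ=\{y\in X^*: \langle x,y\rangle\le 1 \hbox{ for all } x\in T\}$, so that
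$B^\circ$ is the unit ball of $X^*$. We say that {\em entropy duality holds in}
$X$ if there are constants $a,b\ge 1$ such that, for every symmetric convex set
$T\subset X$ and every $\eps>0$,
\begin{equation}\label{dual}
b^{-1}\log N(B^\circ,a\eps T^\circ)\le \log N(T,\eps B)
\le b\log N(B^\circ,a^{-1}\eps T^\circ).
\end{equation}
Logarithms are binary throughout. Pietsch's conjecture of 1972 \cite{Pie} amounts
to saying that (\ref{dual}) holds in every space. It was proved for Hilbert space
by Artstein, Milman and Szarek \cite{AMS}. Artstein, Milman, Szarek and
Tomczak-Jaegermann \cite{AMST}, building on \cite{BPST}, extended it to all
$K$-convex spaces, that is \cite{Pi1}, to the spaces which do not contain
$\ell_1^n$'s uniformly. A derivation of that theorem, and a version of
(\ref{dual}) for arbitrary spaces with losses logarithmic in the dimension, can be
found in \cite{Mi}.

The conjecture itself was recently disproved by OpenAI \cite{OA}. The covering body
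in the counterexample is a cube, and it follows that duality fails in every space
which contains $\ell_\infty^n$'s uniformly. By the Maurey--Pisier theorem
\cite{MP}, these are the spaces without finite cotype. Recall that $X$ has
{\em cotype} $q\in[2,\infty)$ with constant $C$ if
$$
\Big(\sum_j\|x_j\|^q\Big)^{1/q}\le C\Big(\E\Big\|\sum_j\sigma_jx_j\Big\|^2\Big)^{1/2}
$$
for all finite sequences $(x_j)$ in $X$, where $\sigma_j$ are independent random
signs. Thus duality holds in the absence of $\ell_1^n$'s and fails in the presence
of $\ell_\infty^n$'s, and one would like to know which of the two conditions
matters.

\begin{qst}\label{Q}
Does entropy duality hold in every space of finite cotype? Does it hold at least
in every space of cotype $2$?
\end{qst}

There were reasons to hope so. Spaces of cotype 2 are as far from $\ell_\infty$ as
cotype can measure; for instance, all their finite-dimensional subspaces have
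almost Euclidean sections of proportional dimension \cite{FLM}. Also, the example
of \cite{OA} relies on a typical feature of the maximum norm, namely that bumps
with distant centers do not add up.

We show here that the answer to both parts of Question \ref{Q} is negative.
{\em There is a reflexive space of cotype $2$, and a single compact set $T$ in it,
for which the left inequality in (\ref{dual}) is false whatever $a$ and $b$ are}
(Theorem \ref{main}). The right inequality fails in the same way in a space which
has cotype $q$ for every $q>2$ (Theorem \ref{second}). So no assumption of cotype
can replace $K$-convexity in the theorem of \cite{AMST}. It does not even help to
assume that both $X$ and $X^*$ have cotype 2 (Corollary \ref{both}).

The proof has a combinatorial part and a geometric part. The first is due, in all
essentials, to \cite{OA}; we reprove it in the slightly stronger form that we
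need. The second is the new one. To give a norm cotype 2, one has to put into its
dual ball certain nonlinear combinations (Riesz products) of arbitrarily many
functionals that are already there. This must be done without destroying the
entropy estimates. We attach a ``complexity'' to each functional, and show that, up
to a small error, one round of Riesz products raises the complexity by an amount
which {\em does not depend on the number of factors}. An average over many
consecutive levels of complexity is then almost invariant under such a round, and
has cotype 2 with an absolute constant. [Another recent construction of a space of
finite cotype with unexpected properties is \cite{U}, where the space is coarsely
and uniformly universal. We use no result of that paper.]

Section 2 introduces the objects on which the norms are built and proves a
selection lemma for them. The norm of cotype 2 is constructed in section 3, and the
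combinatorial input is given in section 4. In section 5 we state and prove the two
theorems. Section 6 contains their consequences and the cases that remain open.

\bigskip\noindent {\bf 2. Defining similarities and pivots.}
Let $Z$ be a finite set and let $\theta>0$. A {\em $\theta$-similarity} on $Z$ is
a symmetric function $g:Z\times Z\to[0,1]$ such that $g(z,z)=1$ and
\begin{equation}\label{sim}
g(z,z'')\ge\min\{g(z,z'),\,g(z',z'')\}-\theta
\end{equation}
for all $z,z',z''\in Z$. The basic example uses the logarithmic profile of
\cite{OA},
\begin{equation}\label{phi}
\varphi(r)=\max\Big\{0,\ 1-\frac{\log(1+r)}{n}\Big\},\qquad \varphi(\infty)=0 .
\end{equation}
This function is nonincreasing and satisfies $\varphi(r)\le\varphi(2r+1)+1/n$.
Hence $\varphi\circ d$ is a $1/n$-similarity for every metric $d$, the value
$\infty$ being allowed.

A {\em $\theta$-system} is a finite family $(g_I)_{I\in\cI}$ of
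$\theta$-similarities on one set $Z$. We write $\Omega=\cI\times Z$. Given a
nonempty set $P\subset Z$, whose elements we call {\em pivots}, put
$$
\tau_I(c)=\max_{v\in P}g_I(c,v),\qquad
\rho_{I,P}(z,z')=\max_{v\in P}|g_I(v,z)-g_I(v,z')| ,
$$
and let $v_I(c)\in P$ be a point at which the first maximum is attained. The bump
$g_I(c,\cdot)$ can be compared with a truncated bump centered at a pivot:
\begin{equation}\label{recenter}
\big|\,g_I(c,z)-\min\{g_I(v_I(c),z),\tau_I(c)\}\big|
\le\theta+\big(g_I(c,z)-\tau_I(c)\big)_+ .
\end{equation}
Indeed, by (\ref{sim}), the minimum in (\ref{recenter}) is at most
$g_I(c,z)+\theta$ and at least $\min\{g_I(c,z),\tau_I(c)\}-\theta$.

The first part of the next lemma is a form of the greedy selection in \cite{OA}.
The second part is what makes cotype 2 possible. It says that if the index $I$ and
the center $c$ are independent, then one set of pivots works even when the point
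$z$ is allowed to depend on $I$.

\begin{lem}\label{pivots}
Let $(g_I)$ be a $\theta$-system, $w$ a probability measure on $\Omega$ and $n$ a
positive integer. There is a set $P\subset Z$ with $1\le|P|\le n$ and the
following properties.

\noindent{\rm (i)} For every $z\in Z$,
$\ \E_{(I,c)\sim w}\big(g_I(c,z)-\tau_I(c)\big)_+\le 1/n$.

\noindent{\rm (ii)} If $w=\mu\otimes\nu$ is a product measure, then there are
numbers $e_I\ge0$ such that $\E_{I\sim\mu}\,e_I^2\le\theta+1/n$ and, for all
$I,z,z'$,
$$
\E_{c\sim\nu}|g_I(c,z)-g_I(c,z')|\le\rho_{I,P}(z,z')+2\theta+2e_I .
$$
\end{lem}

\noindent{\em Proof of Lemma \ref{pivots}~}
Let $V(P)=\E_w\max_{v\in P}g_I(c,v)$. The expectation in (i) equals
$V(P\cup\{z\})-V(P)$. Start from any singleton and, $n$ times in a row, add a point
which increases $V$ the most. Since $0\le V\le1$, one of these $n$ increments is at
most $1/n$. The set $P$ obtained just before that increment satisfies (i).

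For (ii), let $e_I=\max_z\E_{c\sim\nu}(g_I(c,z)-\tau_I(c))_+$. The last inequality
in (ii) follows by applying (\ref{recenter}) at $z$ and at $z'$. To estimate $e_I$,
fix $I$ and a point $z$ attaining the maximum, and set
$$
D_t=\{c\in Z:\ \tau_I(c)<t\le g_I(c,z)\},\qquad\hbox{so that}\quad
e_I=\int_0^1\nu(D_t)\,dt .
$$
If $c,c'\in D_t$, then $\tau_I(c)<t\le g_I(c,c')+\theta$ by (\ref{sim}). Taking
$c,c'$ independent with law $\nu$, we get
$$
e_I^2\le\int_0^1\nu(D_t)^2\,dt\le\E_{c,c'}\big(g_I(c,c')+\theta-\tau_I(c)\big)_+
\le\theta+\E_{c,c'}\big(g_I(c,c')-\tau_I(c)\big)_+ .
$$
Now average over $I\sim\mu$ and apply (i) with $z=c'$. \qed

\noindent {\bf 3. A norm of cotype 2.}
Fix a $\theta$-system. For $x,f\in\R^\Omega$ we write
$\langle x,f\rangle=\sum_\omega x(\omega)f(\omega)$ and
$\|x\|_1=\sum_\omega|x(\omega)|$. For a positive integer $s$, let $\cF_s$ be the set
of functions $f:\Omega\to[-1,1]$ for which there is $P\subset Z$, $1\le|P|\le s$,
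such that
\begin{equation}\label{class}
|f(I,z)-f(I,z')|\le s\,\rho_{I,P}(z,z')\qquad\hbox{for all } I,z,z' .
\end{equation}
These are the functionals of complexity at most $s$. Note that the dependence of
$f$ on $I$ is arbitrary, but that the pivots are the same for all $I$. The sets
$\cF_s$ are compact, symmetric and increasing in $s$. Thus
$$
\|x\|_{(s)}=\max_{f\in\cF_s}\langle x,f\rangle
$$
is an increasing family of seminorms, all dominated by $\|x\|_1$.

Given a positive integer $J$, define $s_1=1$ and
$s_{\ell+1}=2n_\ell^{\,n_\ell+1}$, where $n_\ell=(4Js_\ell)^4$. The norm we are
interested in is
\begin{equation}\label{norm}
\|x\|=\frac1J\Big(\|x\|_1+\sum_{\ell=1}^J\|x\|_{(s_\ell)}\Big).
\end{equation}
The numbers $s_\ell$ depend on $J$ alone, not on the system. Clearly
\begin{equation}\label{sandwich}
\|x\|_{(1)}\le\|x\|\le\|x\|_{(s_J)}+\|x\|_1/J\le2\|x\|_1 .
\end{equation}

\begin{thm}\label{cotype}
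If $\theta\le1/s_{J+1}$, then the norm (\ref{norm}) has cotype $2$ with
constant $6$.
\end{thm}

We shall use the classical Riesz products, a standard tool for proving cotype
inequalities (cf.\ \cite{Pi3}). Let $|\cdot|$ be the Euclidean norm on $\R^m$. For
$\sigma\in\{-1,1\}^m$ and $\xi\in\R^m$ put
$R_\sigma(\xi)={\rm Im}\prod_{j=1}^m(1+i\sigma_j\xi_j)$. If $|\xi|,|\xi'|\le1$, then
\begin{equation}\label{riesz}
\E\,\sigma_jR_\sigma(\xi)=\xi_j,\qquad |R_\sigma(\xi)|\le2,\qquad
|R_\sigma(\xi)-R_\sigma(\xi')|\le2\sum_j|\xi_j-\xi'_j| .
\end{equation}
The identity is seen by expanding the product. The two inequalities hold because,
on the Euclidean unit ball, the product and each of its first partial derivatives
have modulus at most $\prod_j(1+\xi_j^2)^{1/2}\le\sqrt e$.

\medskip\noindent{\em Proof of Theorem \ref{cotype}~}
Let $x_1,\dots,x_m\in\R^\Omega$, not all zero, and let $S=\sum_j\sigma_jx_j$. We
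will show that, for $1\le\ell\le J$,

\smallskip
\noindent (i) \ $\big(\sum_j\|x_j\|_1^2\big)^{1/2}\le2\,\E\|S\|_1$;

\smallskip
\noindent (ii) $\big(\sum_j\|x_j\|_{(s_\ell)}^2\big)^{1/2}
\le2\,\E\|S\|_{(s_{\ell+1})}+(2/J)\,\E\|S\|_1$.

\smallskip
\noindent
Granting these, the triangle inequality in $\ell_2^m$ and the bound
$\|S\|_{(s_{J+1})}\le\|S\|_1$ give
$$
\Big(\sum_j\|x_j\|^2\Big)^{1/2}\le
\frac1J\,\E\Big(6\|S\|_1+2\sum_{\ell=2}^J\|S\|_{(s_\ell)}\Big)\le6\,\E\|S\| ,
$$
which is the assertion.

In both (i) and (ii) the left hand side can be written as
$\sum_j\alpha_j\langle x_j,f_j\rangle$, where $\alpha_j\ge0$, $\sum_j\alpha_j^2=1$
and $f_j$ is a norming function for $x_j$ with values in $[-1,1]$. The map
$F(\omega)=(\alpha_jf_j(\omega))_{j\le m}$ takes values in the Euclidean unit ball.
By (\ref{riesz}),
$\sum_j\alpha_j\langle x_j,f_j\rangle=\E\langle S,R_\sigma\circ F\rangle
\le2\,\E\|S\|_1$, and (i) follows.

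To prove (ii), write $s=s_\ell$, $n=n_\ell$, $s'=s_{\ell+1}$, and note that
$\theta\le1/n$. Now $f_j\in\cF_s$; let $P_j$ be its set of pivots. Let $\nu$ be the
mixture, with weights $\alpha_j^2$, of the uniform probability measures on the sets
$P_j$. From $|f_j|\le1$, (\ref{class}) and $|P_j|\le s$ we obtain
\begin{equation}\label{Fosc}
|F(I,z)-F(I,z')|^2\le2s\sum_j\alpha_j^2\rho_{I,P_j}(z,z')
\le2s^2\,\E_{c\sim\nu}|g_I(c,z)-g_I(c,z')| .
\end{equation}
Next, let $\mu$ be the probability measure on $\cI$ given by
$$
\mu(I)=\E\|S(I,\cdot)\|_1\big/\,\E\|S\|_1 .
$$
Apply Lemma \ref{pivots} to $\mu\otimes\nu$ and $n$. It yields a set $P$ of at most
$n$ pivots and numbers $e_I$. Put $r_I=2s(2/n+e_I)^{1/2}$. By (\ref{Fosc}) and
part (ii) of the lemma,
\begin{equation}\label{close}
\rho_{I,P}(z,z')\le2/n\quad\Longrightarrow\quad|F(I,z)-F(I,z')|\le r_I ,
\end{equation}
while, by Jensen's inequality,
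\begin{equation}\label{mean}
\E_{I\sim\mu}\,r_I\le2s\big(2/n+\sqrt{2/n}\,\big)^{1/2}\le4s\,n^{-1/4}=1/J .
\end{equation}

We now build, for each $I$, a partition of unity on $Z$ whose size does not depend
on $m$. Divide $[0,1]^P$ into at most $n^n$ cubes of side $1/n$, and consider the
map $z\mapsto(g_I(v,z))_{v\in P}$. Choosing one preimage for each cube met by its
range, we get a set $Z_I\subset Z$ with $|Z_I|\le n^n$ such that each $z\in Z$ is
within $\rho_{I,P}$-distance $1/n$ of $Z_I$. For $k\in Z_I$ put
$$
\psi_{I,k}(z)=\big(2/n-\rho_{I,P}(z,k)\big)_+,\qquad
u_{I,k}(z)=\psi_{I,k}(z)\Big/\sum_{k'\in Z_I}\psi_{I,k'}(z).
$$
The denominator is at least $1/n$ and each $\psi_{I,k}$ is $1$-Lipschitz for
$\rho_{I,P}$. Therefore
\begin{equation}\label{pou}
\sum_{k\in Z_I}|u_{I,k}(z)-u_{I,k}(z')|
\le2n\sum_{k\in Z_I}|\psi_{I,k}(z)-\psi_{I,k}(z')|\le s'\rho_{I,P}(z,z').
\end{equation}
Let $\hat F(I,z)=\sum_ku_{I,k}(z)F(I,k)$. By (\ref{close}),
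$|F(I,z)-\hat F(I,z)|\le r_I$. We treat $\hat F$ and $F-\hat F$ separately, and
define
$$
y_\sigma(I,z)=\sum_{k\in Z_I}u_{I,k}(z)R_\sigma\big(F(I,k)\big),\qquad
y'_\sigma(I,z)=r_I\,R_\sigma\Big(\frac{F(I,z)-\hat F(I,z)}{r_I}\Big).
$$
By (\ref{riesz}) we have $\E\,\sigma_j(y_\sigma+y'_\sigma)=\alpha_jf_j$ and
$|y'_\sigma(I,z)|\le2r_I$. By (\ref{riesz}), (\ref{pou}) and $|P|\le n\le s'$, we
have $y_\sigma/2\in\cF_{s'}$ for every $\sigma$. Consequently
$$
\sum_j\alpha_j\langle x_j,f_j\rangle=\E\langle S,y_\sigma+y'_\sigma\rangle
\le2\,\E\|S\|_{(s')}+2\sum_Ir_I\,\E\|S(I,\cdot)\|_1 .
$$
The last sum equals $(\E_{I\sim\mu}r_I)\,\E\|S\|_1$, and so (ii) follows from
(\ref{mean}). \qed

\noindent {\bf 4. Separation vs.\ compression.}
We need systems which tell apart any two points of a very large set $Z$, and in
which nevertheless every random bump is close to a random member of a small family,
taken from a short list. The construction below follows that of \cite{OA}, with
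polynomials and hyperplanes in place of the symmetric multilinear forms used there.
What is stated in \cite{OA} is an approximation of the {\em average} of the bumps.
We need a bound on the average of the absolute errors, and so we give the proof in
full.

\begin{prp}\label{system}
For all positive integers $n$ and $A$ there is a number $K$ such that, for
arbitrarily large $Q$, one can find a $1/n$-system $(g_I)_{I\in\cI}$ on a set $Z$,
with $|Z|\ge Q^A$ and $|\cI|\le K$, having the following properties.

\noindent{\rm (a)} For any distinct $z,z'\in Z$ there is $I\in\cI$ with
$g_I(z,z')=0$.

\noindent{\rm (b)} There is a list of at most $Q$ families $G$ of functions on $Z$,
each family consisting of at most $K$ functions and each function taking at most
$K$ values, such that the following holds. For every probability measure $w$ on
$\Omega$ there are a family $G$ on the list and a map
$(I,c)\mapsto\hat g_{I,c}\in G$ with
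\begin{equation}\label{compress}
\E_{(I,c)\sim w}|g_I(c,z)-\hat g_{I,c}(z)|\le4/n\qquad\hbox{for all } z\in Z .
\end{equation}
\end{prp}

\noindent{\em Proof of Proposition \ref{system}~}
Put $h=2^n-1$, so that the profile (\ref{phi}) vanishes on $[h,\infty]$. Let
$$
D=2nAh,\qquad\Delta=\binom{D+h}{h},\qquad\Delta'=\binom{D+h-1}{h-1},\qquad
u=nh\Delta .
$$
Thus $\Delta$ and $\Delta'$ are the dimensions of the spaces of polynomials of
degree at most $D$ in $h$ and in $h-1$ variables, and $\Delta/\Delta'=2nA+1$.

Choose affine hyperplanes $H_1,\dots,H_u$ in $\mathbb{Q}^h$, given by equations with
integer coefficients, so that two conditions hold. First, for every $h$-element set
$\Sigma\subset\{1,\dots,u\}$, the hyperplanes $H_i$, $i\in\Sigma$, meet in exactly
one point $t_\Sigma$. Second, if $\Sigma_1,\dots,\Sigma_\Delta$ are pairwise
disjoint $h$-element sets, then no nonzero polynomial of degree at most $D$
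vanishes at all the points $t_{\Sigma_k}$. These conditions say that finitely many
determinants are nonzero. After using Cramer's rule and clearing denominators, each
determinant is a polynomial over $\mathbb{Z}$ in the coefficients of the equations.
None of these polynomials is identically zero, since disjoint groups of hyperplanes
can be made to meet at prescribed points. So the choice is possible, and both
conditions remain true modulo every sufficiently large prime $p$.

Let $Z$ be the set of polynomials of degree at most $D$ in $h$ variables over
$\mathbb{F}_p$. Call $z,z'\in Z$ {\em $i$-equivalent} if they agree on $H_i$. Then
$|Z|=p^\Delta$, and for each $i$ there are at most $p^{\Delta'}$ equivalence
classes. Let $\cI$ consist of the sets $I\subset\{1,\dots,u\}$ which omit at most
$u/n$ indices. For $I\in\cI$, join two points of $Z$ if they are $i$-equivalent for
some $i\in I$, let $d_I$ be the path distance in this graph, and let
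$g_I=\varphi\circ d_I$. Finally, put $K=2^un(h+1)$ and $Q=u\,p^{n\Delta'}$. The
number $K$ does not depend on $p$, and $|Z|\ge Q^A$ when $p$ is large.

To check (a), call $\Sigma$ {\em bad} if $z-z'$ vanishes at $t_\Sigma$. A maximal
disjoint collection of bad sets has fewer than $\Delta$ members. Let $I$ be the
complement of its union. Then $I\in\cI$, $|I|\ge h$, and $I$ contains no bad set.
If we had $d_I(z,z')\le h$, there would be an $h$-element set $\Sigma\subset I$ such
that $z-z'$ is a sum of polynomials, each vanishing on some $H_i$ with
$i\in\Sigma$. This $\Sigma$ would be bad. Hence $d_I(z,z')>h$ and $g_I(z,z')=0$.

To check (b), fix a representative of each $i$-equivalence class, for each $i$.
Every index $i$, together with an $n$-tuple $c_1,\dots,c_n$ of representatives of
$i$-classes, determines the family
$$
G=\big\{\min\{g_I(c_k,\cdot),\varphi(r)\}:\ I\in\cI,\ 1\le k\le n,\
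r=0,1,\dots,h\big\}.
$$
These families form our list. They satisfy the required bounds, and each of them
contains the zero function. Given $w$, an averaging argument provides an index $i$
with $w\{(I,c):i\notin I\}\le1/n$. Take $P$ from Lemma \ref{pivots}, and let $G$ be
the family determined by $i$ and by the representatives of the $i$-classes of the
pivots (repeated if necessary). If $i\notin I$, put $\hat g_{I,c}=0$. If $i\in I$,
let $c_k$ represent the class of $v_I(c)$ and put
$\hat g_{I,c}=\min\{g_I(c_k,\cdot),\tau_I(c)\}\in G$. In that case
$d_I(c_k,v_I(c))\le1$, so that $g_I(c_k,\cdot)$ and $g_I(v_I(c),\cdot)$ differ by
at most $1/n$, and (\ref{recenter}) gives
$$
|g_I(c,z)-\hat g_{I,c}(z)|\le2/n+\big(g_I(c,z)-\tau_I(c)\big)_+ .
$$
Together with Lemma \ref{pivots}(i) and the choice of $i$, this proves
(\ref{compress}). \qed

\noindent {\bf 5. Covering numbers in spaces of finite cotype.}
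We are ready to answer Question \ref{Q}.

\begin{thm}\label{main}
There exist a separable reflexive Banach space $X$ of cotype $2$, with unit ball
$B$, and a compact symmetric convex set $T\subset X$ such that for any $a,b\ge1$
there is $\eps>0$ with
$$
\log N(B^\circ,a\eps T^\circ)>b\log N(T,\eps B).
$$
\end{thm}

\begin{thm}\label{second}
There exist a separable reflexive Banach space $Y$ which has cotype $q$ for every
$q>2$, with unit ball $B$, and a compact symmetric convex set $T\subset Y$ such that
for any $a,b\ge1$ there is $\eps>0$ with
$$
\log N(T,\eps B)>b\log N(B^\circ,a^{-1}\eps T^\circ).
$$
\end{thm}

In particular, both inequalities in (\ref{dual}) fail in $X\oplus Y$, which has
cotype $q$ for every $q>2$. Each theorem will be obtained by adding up
finite-dimensional examples, which we construct first.

\begin{prp}\label{finB}
For any $\delta>0$ and $b\ge1$ there are a finite-dimensional space of cotype $2$
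with constant $6$, with unit ball $B$, and a compact symmetric convex set
$T\subset4B$ such that
$$
\log N(B^\circ,T^\circ/3)\ge b\big(1+\log N(T,\delta B)\big).
$$
\end{prp}

\noindent{\em Proof of Proposition \ref{finB}~}
Choose an integer $J\ge6/\delta$, and put $s=s_J$ and $n=s_{J+1}$; note that
$n\ge10Js^2$. Take the system of Proposition \ref{system} for this $n$ and an
integer $A\ge3b$, with $Q$ to be chosen last. Equip $\R^\Omega$ with the norm
(\ref{norm}), which has cotype 2 with constant 6 by Theorem \ref{cotype}. Let
$W\subset\R^\Omega$ be the simplex of probability measures and let $T=W-W$. By
(\ref{sandwich}), $T\subset4B$.

For $z\in Z$, the function $f_z(I,c)=g_I(c,z)$ belongs to $\cF_1$, with $P=\{z\}$.
Hence $f_z\in B^\circ$. If $z\ne z'$, take $I$ with $g_I(z,z')=0$ and let $x\in T$
be the difference of the unit masses at $(I,z)$ and $(I,z')$. Then
$\langle x,f_z-f_{z'}\rangle=2$, so no translate of $T^\circ/3$ contains both
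functionals. Thus
\begin{equation}\label{lowB}
N(B^\circ,T^\circ/3)\ge|Z|\ge Q^A .
\end{equation}

We turn to covering $W$. To each $w\in W$ assign a family $G$ and a map $\hat g$ as
in Proposition \ref{system}(b). Consider the law of the pair $(I,\hat g_{I,c})$
under $w$. It is a probability measure on $\cI\times G$, a set of at most $K^2$
points; round its values down to multiples of $1/(nK^2)$. Put two measures in one
class if they have the same $G$ and the same rounded law. The number of classes is
at most $K_1Q$, where $K_1=(nK^2+1)^{K^2}$.

Let $w,w'$ be in one class, with maps $\hat g,\hat g'$. The two laws on
$\cI\times G$ are within $1/n$ in total variation. So there is a coupling of
$(I,c)\sim w$ and $(I',c')\sim w'$ under which the event
$$
U=\{I=I',\ \hat g_{I,c}=\hat g'_{I',c'}\}
$$
has probability at least $1-1/n$. Applying (\ref{compress}) to $w$ and to $w'$, we
get $\E\,{\bf 1}_U|g_I(c,v)-g_I(c',v)|\le8/n$ for every $v\in Z$. If now
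$f\in\cF_s$ has pivots $P$, then by (\ref{class})
$$
\langle w-w',f\rangle\le\frac2n+s\sum_{v\in P}\E\,{\bf 1}_U|g_I(c,v)-g_I(c',v)|
\le\frac{2+8s^2}{n}\le\frac1J .
$$
Since $\|w-w'\|_1\le2$, it follows from (\ref{sandwich}) that
$\|w-w'\|\le3/J\le\delta/2$. Therefore
$$
N(T,\delta B)\le N(W,\delta B/2)^2\le(K_1Q)^2 .
$$
As $A\ge3b$ and $K_1$ does not depend on $Q$, a comparison with (\ref{lowB})
finishes the proof once $Q$ is large. \qed

For the other inequality the roles of points and bumps are exchanged. The norm will
be a real interpolation norm, in the sense of Lions and Peetre (see \cite{BL}),
between $\ell_1$ and the predual of a space of Lipschitz functions.

\begin{prp}\label{finA}
There is an absolute constant $C$ with the following property. For any
$q\in(2,3]$, $\delta>0$ and $b\ge1$ there are a finite-dimensional space of cotype
$q$ with constant $C$, with unit ball $B$, and a symmetric convex body
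$T\subset4B$ such that
$$
\log N(T,B/3)\ge b\big(1+\log N(B^\circ,\delta T^\circ)\big).
$$
\end{prp}

\noindent{\em Proof of Proposition \ref{finA}~}
Put $\eta=\delta/6$ and $M=2(2/\eta)^{2/(q-2)}$. Take the system of Proposition
\ref{system} for integers $n\ge8M/\eta$ and $A\ge2b$, again with $Q$ to be chosen
last. Let $E=\{x\in\R^Z:\sum_zx(z)=0\}$; its dual is the space of functions on $Z$
modulo constants. For $f:Z\to\R$, let $L(f)$ be the least total mass of a
nonnegative measure $w$ on $\Omega$ such that
\begin{equation}\label{lip}
|f(z)-f(z')|\le\sum_{I,c}w(I,c)\,|g_I(c,z)-g_I(c,z')|\qquad\hbox{for all }z,z' .
\end{equation}
By Proposition \ref{system}(a), $L(f)$ is finite. It is a seminorm which dominates
the oscillation of $f$, and hence a norm on $E^*$. Let $\|\cdot\|_L$ be the norm on
$E$ dual to it; then $\|x\|_L\le\|x\|_1$. For $x\in E$ and $\lambda>0$ define
$$
\Phi_\lambda(x)=\max_{|f|\le1}\big(\langle x,f\rangle-\lambda L(f)\big),\qquad
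\|x\|^q=\frac{q(q-1)(q-2)}2\int_0^\infty\Phi_\lambda(x)^2\lambda^{q-3}\,d\lambda .
$$
The function $\Phi_\lambda$ is nonnegative, even and convex, and
$\Phi_\lambda(tx)=t\,\Phi_{\lambda/t}(x)$ for $t>0$. So the integral is an even,
convex, $q$-homogeneous function of $x$. Since $\Phi_\lambda(x)\le\|x\|_1$, and
$\Phi_\lambda(x)=0$ for $\lambda\ge\|x\|_L$, we have
\begin{equation}\label{upA}
\|x\|\le2\|x\|_1^{2/q}\|x\|_L^{1-2/q}\le\eta\|x\|_1+M\|x\|_L .
\end{equation}
[For the second inequality, distinguish whether or not
$\|x\|_L\le(\eta/2)^{q/(q-2)}\|x\|_1$.] In the other direction, if $|f|\le1$ and
$L(f)\le1$, then $\Phi_\lambda(x)\ge(\langle x,f\rangle-\lambda)_+$, and integration
gives
\begin{equation}\label{lowA}
\|x\|\ge\langle x,f\rangle .
\end{equation}
It follows that $\|\cdot\|$ is a norm on $E$.

To estimate its cotype, let $S=\sum_j\sigma_jx_j$ and fix $\lambda$. Let $f_j$
attain $\Phi_\lambda(x_j)$, and choose $\alpha_j\ge0$ with $\sum_j\alpha_j^2=1$ and
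$\sum_j\alpha_j\Phi_\lambda(x_j)=(\sum_j\Phi_\lambda(x_j)^2)^{1/2}$. By
(\ref{riesz}), the functions $y_\sigma(z)=R_\sigma\big((\alpha_jf_j(z))_j\big)$
satisfy $\E\,\sigma_jy_\sigma=\alpha_jf_j$, $|y_\sigma|\le2$ and
$L(y_\sigma)\le2\sum_j\alpha_jL(f_j)$. Hence
$$
\Big(\sum_j\Phi_\lambda(x_j)^2\Big)^{1/2}
\le\E\Big(\langle S,y_\sigma\rangle-\frac\lambda2L(y_\sigma)\Big)
\le2\,\E\,\Phi_{\lambda/2}(S).
$$
Squaring and integrating in $\lambda$ yields $\sum_j\|x_j\|^q\le2^q\,\E\|S\|^q$. By
Kahane's inequality and $q\le3$, the space has cotype $q$ with an absolute constant.

Let $T=\{x\in E:\|x\|_1\le2\}$. By (\ref{upA}), $T\subset4B$. Denote by
${\bf 1}_z$ the unit mass at $z$ and fix $z_0\in Z$. The points
${\bf 1}_z-{\bf 1}_{z_0}$ of $T$ are at mutual distances at least $1$, as we see by
applying (\ref{lowA}) to $f=g_I(z,\cdot)$ with $g_I(z,z')=0$. Thus
$N(T,B/3)\ge Q^A$.

Finally, let $y\in B^\circ$. By (\ref{upA}) and the Hahn-Banach theorem,
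$y=y_1+y_2$ on $E$, where $|y_1|\le\eta$ and $L(y_2)\le M$. Subtracting a constant,
we may assume that $|y_2|\le M$. The function $y_2$ satisfies (\ref{lip}) for a
measure of the form $Mw$, with $w$ a probability measure. Take the family $G$ that
Proposition \ref{system}(b) assigns to $w$. It divides $Z$ into at most $K^K$ cells
on which all its members are constant. By (\ref{compress}), the oscillation of
$y_2$ on each cell is at most $8M/n\le\eta$. Hence $y_1+y_2$ is uniformly within
$3\eta$ of a function which is constant on the cells and has values in
$\eta\mathbb{Z}\cap[-M,M]$. For each $G$ there are at most
$K_2=(2M/\eta+1)^{K^K}$ such functions. Since a function bounded by $3\eta$ belongs
to $6\eta T^\circ$, we conclude that $N(B^\circ,\delta T^\circ)\le K_2Q$. As
$A\ge2b$, it remains to take $Q$ large. \qed

\noindent{\em Proof of Theorems \ref{main} and \ref{second}~}
Put $\lambda_1=1$ and $\lambda_{k+1}=\lambda_k/(8k)$, so that
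$\sum_{j>k}4\lambda_j\le\lambda_k/k$. We shall choose, one after another,
finite-dimensional spaces $X_k$ with unit balls $B_k$ and sets $T_k\subset4B_k$. The
space in either theorem will be the $\ell_2$-sum of the $X_k$, which is separable
and reflexive, and
$$
T=\{(\lambda_kx_k)_{k\ge1}:\ x_k\in T_k\},
$$
which is compact, symmetric and convex. By Minkowski's inequality, an $\ell_2$-sum
of spaces of cotype $q$ with a common constant has cotype $q$. Denote by $B_{<k}$
the unit ball of the sum of the first $k-1$ spaces, and by $T_{<k}$ the
corresponding part of $T$. Both are known before $X_k$ is chosen.

For Theorem \ref{main}, let $C_k=N(T_{<k},\lambda_kB_{<k}/k)$, with $C_1=1$. Take
$X_k$ and $T_k$ from Proposition \ref{finB}, with $\delta=1/k$ and with
$k(1+\log C_k)$ in place of $b$. Treating separately the coordinates before $k$, at
$k$ and after $k$, we find that
$$
N(T,3\lambda_kB/k)\le C_k\,N(T_k,B_k/k).
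$$
On the other hand, restriction to $X_k$ maps $B^\circ$ onto $B_k^\circ$ and
$\lambda_kT^\circ$ into $T_k^\circ$, so
$N(B^\circ,\lambda_kT^\circ/3)\ge N(B_k^\circ,T_k^\circ/3)$. Therefore
$$
\log N(B^\circ,\lambda_kT^\circ/3)>k\log N(T,3\lambda_kB/k).
$$
Given $a$ and $b$, it suffices to take $k\ge\max\{9a,b\}$ and $\eps=3\lambda_k/k$.

For Theorem \ref{second}, let $C_k=N(B_{<k}^\circ,\lambda_kT_{<k}^\circ/k)$, with
$C_1=1$. Take $X_k$ and $T_k$ from Proposition \ref{finA}, with $q=2+1/k$,
$\delta=1/k$ and $k(1+\log C_k)$ in place of $b$. For each fixed $q>2$, all but
finitely many of the $X_k$ have cotype $q$ with constant $C$, and the others are
finite-dimensional. So the sum has cotype $q$. The gauge of $T^\circ$ at
$y=(y_j)$ is $\sum_j\lambda_j\max_{x\in T_j}\langle x,y_j\rangle$, and the same
splitting as before gives
$$
N(B^\circ,3\lambda_kT^\circ/k)\le C_k\,N(B_k^\circ,T_k^\circ/k).
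$$
Projecting onto $X_k$ we get $N(T,\lambda_kB/3)\ge N(T_k,B_k/3)$. Therefore
$$
\log N(T,\lambda_kB/3)>k\log N(B^\circ,3\lambda_kT^\circ/k),
$$
and we conclude by taking $k\ge\max\{9a,b\}$ and $\eps=\lambda_k/3$. \qed

\noindent {\bf 6. Final remarks.}
According to \cite{OA2}, a Banach space $X$ with the approximation property is
$K$-convex as soon as both $X$ and $X^*$ have finite cotype. By \cite{AMST}, entropy
duality then holds in $X$. The approximation property cannot be dropped from this
statement.

\begin{cor}\label{both}
There is a Banach space $X_1$ such that both $X_1$ and $X_1^*$ have cotype $2$, but
entropy duality fails in $X_1$.
\end{cor}

\noindent Indeed, Pisier \cite{Pi2} proved that every Banach space of cotype 2 embeds
isometrically into a space $X_1$ such that $X_1$ and $X_1^*$ have cotype 2. Apply
this to the space $X$ of Theorem \ref{main}. The number $N(T,\eps B)$ cannot
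increase when we pass from $X$ to $X_1$. The number $N(B^\circ,a\eps T^\circ)$
cannot decrease, because restriction maps the unit ball of $X_1^*$ onto that of
$X^*$.

In the language of operators, the set $T$ of Theorem \ref{main} is the closed image
of the unit ball under a compact operator from $\ell_1$ to $X$. Thus Pietsch's
conjecture already fails for a single operator whose domain and range both have
cotype 2.

The route to duality in \cite{AMST} goes through the convex separation number
$\hat M(T,B)$. This is the greatest length of a sequence in $T$ each of whose terms
is at distance at least $1$ from the convex hull of the earlier ones. It is proved
there that $\hat M(T,B)\le\hat M(B^\circ,T^\circ/2)^2$ for symmetric convex bodies,
and it is stated that in $K$-convex spaces $\log\hat M$ controls the usual entropy
of bounded sets. The first of these facts gives
$\hat M(T,\gamma B)\le N(B^\circ,\delta T^\circ)^2$ whenever $\delta<\gamma/4$. By
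Proposition \ref{finA}, the second one therefore has no analogue in spaces of
cotype $q$ for any $q>2$, even for convex subsets of $4B$ and after an arbitrary
fixed change of scale.

Two cases are not settled here. We do not know whether the {\em right} inequality in
(\ref{dual}) can fail in a space of cotype exactly 2. The proof of Theorem
\ref{cotype} uses the fact that $I$ is a coordinate of the underlying set, so that
the errors $r_I$ have to be small only on average; this is not available in
Proposition \ref{finA}. Nor do we know whether duality holds in $\ell_1$. Since
every space that is not $K$-convex contains $\ell_1^n$'s uniformly, a negative
answer would show that the theorem of \cite{AMST} characterizes $K$-convexity. In
view of Theorem \ref{main}, a positive answer would have to use more about $\ell_1$
than its cotype.

\end{document}
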